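\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\piloc}{\pi_1^{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Mld versus the local fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local fundamental group of an isolated klt singularity need not be
almost cyclic: its rank can be half the dimension. For finite quotients of complete
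intersections we determine the optimal rank, in terms of the dimension and the
minimal log discrepancy.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Intro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $P\in Y$ be a complex klt singularity of dimension $d$, and let $\piloc(Y,P)$ be the
fundamental group of its link. This group is finite, by Xu~\cite{Xu14} for the profinite
completion and by Braun~\cite{Bra21} in general. Say that a class of finite groups has
{\em virtual rank at most} $r$ if there is a constant $C$ such that each group in the class
has a normal abelian subgroup of index at most $C$, generated by $r$ elements.
What is the virtual rank of the groups $\piloc(Y,P)$ in dimension $d$, and how does it
depend on the minimal log discrepancy $\mld_PY$?

The virtual rank is at most $d$, by the Jordan property of Braun, Filipazzi, Moraga and
Svaldi~\cite[Theorem 2]{BFMS22}. Moraga refined this bound in terms of the
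regularity~\cite{Mor21}, and studied the singularities of full rank~\cite{Mor20}.
These results concern the regional fundamental group, defined with the smooth part of the
link, which surjects onto $\piloc$. The regional group has large rank already for toric
singularities: it is $(\Z/m)^{d-1}$ for $\{x_1\cdots x_d=t^m\}$. But here the generators
are loops near the singular locus away from $P$, and they vanish in $\piloc$.

The standard examples suggest that $\piloc$ has virtual rank one, that is, it is almost
cyclic. It is cyclic for toric singularities, being a quotient of the lattice by a subgroup
which contains the sublattice of a facet. It is almost cyclic for quotient singularities,
since a finite diagonal group is cyclic modulo the pointwise stabilizer of an axis.
It is cyclic for terminal threefolds~\cite{Rei87}. We show that nevertheless the virtual
rank grows linearly with $d$, even for isolated terminal singularities.

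We call $P\in Y$ an {\em lci quotient} if $Y=X/\Gamma$, where $x\in X$ is a normal local
complete intersection singularity, and $\Gamma$ is a finite group which fixes $x$ and acts
freely in codimension one. For $k\in \Z_{\ge 0}$ and $a\in (0,+\infty)$, denote
$$
r^+(d,k)=\max(0,\lceil d/2\rceil-k),\quad
r(d,a)=\max(0,\lfloor d/2\rfloor+1-\lceil a\rceil).
$$

\begin{thm}\label{low}
Let $d\ge 3$, and let $m>1$ be an integer prime to $(d-1)!$.
\begin{itemize}
\item[a)] Suppose $r=r^+(d,k)\ge 1$. Then there exists an isolated klt singularity $P\in Y$
of dimension $d$ with $\mld_PY>k$ and $\piloc(Y,P)\simeq(\Z/m)^r$.
\item[b)] Suppose $r=r(d,a)\ge 1$. Then there exists an isolated Gorenstein canonical
singularity $P\in Y$ of dimension $d$ with $\mld_PY\ge a$ and $\piloc(Y,P)\simeq(\Z/m)^r$.
\end{itemize}
In both cases we may take $Y$ to be an lci quotient.
\end{thm}

\begin{exmp}
Let $m\ge 5$ be odd. Let $(\Z/m)^2$ act on
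$$
0\in \{xyz+x^m+y^m+z^m+t^m=0\}\subset \bA^4
$$
with weights $(1,0),(0,1),(-1,-1),(1,-1)$. The hypersurface has an isolated canonical
singularity. The fixed space of a non-trivial element lies in a coordinate axis, which meets
the hypersurface only at the origin. The quotient is an isolated klt threefold singularity
with $\piloc\simeq(\Z/m)^2$.
\end{exmp}

Among lci quotients, isolated or not, these ranks cannot be exceeded.

\begin{thm}\label{up}
Let $d\ge 3$, and let $P\in Y$ run over the klt lci quotients of dimension $d$.
\begin{itemize}
\item[a)] The groups $\piloc(Y,P)$ with $\mld_PY>k$ have virtual rank $r^+(d,k)$.
\item[b)] The groups $\piloc(Y,P)$ with $\mld_PY\ge a$ have virtual rank $r(d,a)$.
\end{itemize}
\end{thm}

Thus the virtual rank for klt, canonical and terminal lci quotients is
$$
\lfloor\frac{d+1}{2}\rfloor,\quad \lfloor\frac{d}{2}\rfloor,\quad \lfloor\frac{d-1}{2}\rfloor
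$$
respectively. In odd dimension, the first value is reached only as the minimal log
discrepancy tends to zero. We do not prove the upper bounds for arbitrary klt singularities.
For these, Theorem~\ref{low} and~\cite{BFMS22} determine the virtual rank only up to a factor
of two. The bound on the index in Theorem~\ref{up} is not effective.

Theorem~\ref{low} is a local version of the Godeaux--Serre construction~\cite{Ser58}, in
which general invariant equations cut away the fixed spaces of a linear action. Equations of
order $m$ alone would be too singular. We add a quadratic term to each of them, and this
forces the weights to come in opposite pairs.

For Theorem~\ref{up}, we look for a large subgroup of $\Gamma$ which fixes a curve in $X$.
Along a sequence of singularities, the abelian parts of the groups converge to a torus $T$,
as in the work of Lawrence~\cite{Law91} and Borisov~\cite{Bor97,Bor99}. The monomials which
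persist in the equations define a $T$-invariant set $X_\infty$. If a subvariety of $X_\infty$
is attracted to the origin by a one parameter subgroup, its dimension gives an upper bound for
the minimal log discrepancy. We choose an attracted subvariety $Z$ of dimension $r$, slice the
groups by the characters which act on $Z$, and pass to the limit again. The new torus $S$
fixes $Z$, and a general one parameter subgroup of $S$ and its inverse attract two larger
subvarieties. If $S$ fixed too few coordinates, one of the two would be too large. This count
is similar to the dimension estimate for the two exceptional loci of a
flip~\cite[Lemma 5-1-17]{KMM87}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work over $\C$, with the terminology of~\cite{KM98}. The log discrepancy of a divisor $E$
over $Y$ is denoted $a_E(Y)$, and $\mld_PY$ is its minimum over the divisors with center $P$.
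If $P'\in Y'\to Y\ni P$ is finite and \'etale in codimension one, and $Y$ is klt, then $Y'$ is
klt and $\mld_{P'}Y'\ge \mld_PY$ (see the proof of~\cite[Proposition 5.20]{KM98}).

\subsection{Links of quotients}

\begin{lem}\label{link}
Let $P\in Y=X/\Gamma$ be an lci quotient of dimension $d\ge 3$. Let $\Gamma'\subseteq \Gamma$
be generated by the elements whose fixed locus has positive dimension at $x$. Then
$\piloc(Y,P)\simeq \Gamma/\Gamma'$.
\end{lem}

\begin{proof}
Let $L$ be a small $\Gamma$-invariant link of $x\in X$. The link of a complete intersection of
dimension $d$, isolated or not, is $(d-2)$-connected~\cite{Ham71}. So $L$ is simply connected.
By~\cite{Arm68}, $\pi_1(L/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by
the elements which fix a point of $L$. This subgroup is $\Gamma'$.
\end{proof}

\subsection{Weights and log discrepancies}\label{wt}

We use the precise inversion of adjunction of Nakamura and Shibata. For the trivial group it is
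due to Ein and Musta\c{t}\u{a}~\cite{EM04}.

\begin{thm}[\cite{NS23}]\label{pia}
Let a finite group $A\subset GL_{N'}(\C)$ act on $\bA^{N'}$ freely in codimension one.
Let $0\in X\subset \bA^{N'}$ be a germ of codimension $c'$, defined by $A$-semi-invariant
polynomials $F_1,\ldots,F_{c'}$. Suppose $X$ is klt and $A$ acts on $X$ freely in codimension one.
Let $P$ be the image of the origin, and let $D$ be the $\Q$-divisor on $\bA^{N'}/A$ whose
pullback is the divisor of $F_1\cdots F_{c'}$. Then
$$
\mld_P(X/A)=\mld_P(\bA^{N'}/A,D).
$$
\end{thm}

Let $x\in X$ be a klt local complete intersection singularity, of dimension $d$ and embedding
dimension $N=d+c$. Let $A$ be a finite abelian group which fixes $x$ and acts freely in
codimension one. Embed an invariant affine neighborhood of $x$ in some $\bA^{N'}$, so that
$A$ acts diagonally and $x$ is the origin. Since $A$ is linearly reductive, the ideal of $X$ at
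$x$ has semi-invariant generators
$$
F_1,\ldots,F_c,u_1,\ldots,u_{N'-N}
$$
such that the $F_j$ vanish to order at least two, and the $u_l$ have independent linear parts.
We complete the $u_l$ to a regular system of parameters by $N$ of the coordinates, say
$x_1,\ldots,x_N$. Let $f_j$ be the class of $F_j$ modulo the $u_l$. Then
$$
\hat{\cO}_{X,x}=\C[[x_1,\ldots,x_N]]/(f_1,\ldots,f_c),\quad f_j\in \fm^2.
$$
The action on $x_1,\ldots,x_N$ embeds $A$ in $(\C^*)^N$, and each $f_j$ is semi-invariant.
We call this a {\em presentation} of $(X,A)$. For $w\in \R^N_{>0}$, let $w(f_j)$ be the least
weight of a monomial appearing in $f_j$. The next lemma extends Reid's test for hyperquotient
singularities~\cite{Rei87}.

\begin{lem}\label{test}
Let $w\in \R^N_{>0}$ be such that $\exp(2\pi i w)\in A$. Then
$$
\mld_P(X/A)\le \sum_{i=1}^N w_i-\sum_{j=1}^c w(f_j).
$$
In particular, $\sum_j\ord f_j<N$ and $N<2d$.
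\end{lem}

\begin{proof}
A reflection of $\bA^{N'}$ would fix a divisor of $X$. So $A$ contains none, and
Theorem~\ref{pia} applies. Let $g=\exp(2\pi iw)$. Give $u_l$ a weight $w'_l>\max_j w(f_j)$,
positive and such that $g$ acts on $u_l$ by $\exp(2\pi i w'_l)$. Let $\nu$ be the monomial
valuation in the parameters $x_i,u_l$ with these weights. Then $\nu(F_j)=w(f_j)$.
The log discrepancy of $\nu$, with respect to the divisor of $\prod_jF_j\prod_lu_l$, equals
$\sum_iw_i-\sum_jw(f_j)$.

On $A$-invariant functions, $\nu$ takes integer values. So it restricts to $q\ord_E$, where $q$
is a positive integer and $E$ is a divisor over $\bA^{N'}/A$ with center $P$. We obtain
$$
\sum_iw_i-\sum_jw(f_j)=q\cdot a_E(\bA^{N'}/A,D)\ge q\mld_P(X/A)\ge \mld_P(X/A).
$$
For $w=(1,\ldots,1)$ this gives $N>\sum_j\ord f_j\ge 2c=2N-2d$.
\end{proof}

\subsection{Sequences of finite diagonal groups}

For a subtorus $T\subseteq (\C^*)^N$, let $V_T\subseteq \R^N$ be the real span of its one
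parameter subgroups. We write characters of $T$ additively, and view them as linear forms on
$V_T$. The following compactness property is well known (cf.~\cite{Law91}).

\begin{lem}\label{cpt}
Let $A_n\subset (\C^*)^N$ be a sequence of finite subgroups. After passing to a subsequence,
there exists a subtorus $T\subseteq (\C^*)^N$ such that:
\begin{itemize}
\item[a)] The index of $A_n\cap T$ in $A_n$ is bounded.
\item[b)] Each non-trivial character of $T$ is non-trivial on $A_n\cap T$ for $n\gg 0$.
\item[c)] Each $\xi\in V_T$ is the limit of a sequence $\xi_n\in V_T$ with
$\exp(2\pi i\xi_n)\in A_n$.
\end{itemize}
\end{lem}

\begin{proof}
By a diagonal argument, we may suppose that each character of $(\C^*)^N$ is either trivial on
$A_n$ for all $n\gg 0$, or non-trivial on $A_n$ for all $n\gg 0$. The characters of the first kind
form a subgroup $\Lambda\subseteq \Z^N$. Let $G$ be their common kernel, $T$ its identity
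component, and $q=[G:T]$. Since $\Lambda$ is finitely generated, $A_n\subset G$ for $n\gg0$.
This gives a).

Let $\chi\in \Z^N$ be non-trivial on $T$. Then $q\chi\notin\Lambda$, so for $n\gg0$ there is
$g\in A_n$ such that $\chi$ is non-trivial on $g^q\in A_n\cap T$. This gives b).
By b) and Weyl's criterion, the groups $A_n\cap T$ equidistribute in the compact torus
$\exp(2\pi iV_T)$. This gives c).
\end{proof}

We call $T$ the {\em limit torus} of the subsequence. By b), a character which is trivial on
$A_n$ for $n\gg 0$ is trivial on $T$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Limits of complete intersections}\label{lim}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(X_n,A_n)$ be a sequence as in Section~\ref{wt}, of fixed dimension $d$, with presentations
$f_{n,1},\ldots,f_{n,c}$. Denote $a_n=\mld(X_n/A_n)$, computed at the distinguished point.
Since $N<2d$, we may pass to a subsequence such that $N$ and $c$ are constant, the $A_n$ have a
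limit torus $T$, and each monomial either appears in $f_{n,j}$ for all $n\gg 0$, or is absent from
$f_{n,j}$ for all $n\gg 0$.

Let $M_j$ be the set of monomials which appear in $f_{n,j}$ for $n\gg 0$. They are non-constant,
and $M_j\ne\emptyset$ since $\ord f_{n,j}<N$. The ratio of two monomials of $M_j$ is
$A_n$-invariant for $n\gg0$, hence $T$-invariant. So $T$ acts on all of $M_j$ by one character
$\psi_j$, and $A_n\cap T$ acts on $f_{n,j}$ by $\psi_j$ for $n\gg 0$. Let $\chi_i$ be the
character of $T$ on $x_i$, and set
$$
\kappa=\sum_{i=1}^N\chi_i-\sum_{j=1}^c\psi_j.
$$
For a subtorus $S\subseteq T$, define
$$
e(S)=\#\{i \mid \chi_i|_S=0\}-\#\{j \mid \psi_j|_S=0\}.
$$

\begin{lem}\label{fix}
Let $H_n\subseteq A_n\cap T$ be subgroups, with limit torus $S$. For $n\gg 0$, the fixed locus of
$H_n\cap S$ in $X_n$ has dimension at least $e(S)$ at the distinguished point.
\end{lem}

\begin{proof}
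We have $S\subseteq T$. For $n\gg0$, each of $\chi_i,\psi_j$ is trivial on $H_n\cap S$ if and only
if it is trivial on $S$. So the fixed space of $H_n\cap S$ in $\bA^N$ has dimension
$\#\{i\mid \chi_i|_S=0\}$. If $\psi_j|_S\ne 0$, then $f_{n,j}$ vanishes on this space. The claim
follows from Krull's theorem.
\end{proof}

For $I\subseteq\{1,\ldots,N\}$, let $J(I)$ be the set of $j$ such that $M_j$ contains a monomial in
the variables $x_i\ (i\in I)$. Denote
$$
v(I)=\#I-\#J(I),\quad \sigma(I)=\{\xi\in V_T \mid \chi_i(\xi)>0\ \forall i\in I\},
$$
and let $\rk I$ be the dimension of the span of the $\chi_i\ (i\in I)$. We say that $I$ is
{\em attracted} if the open cone $\sigma(I)$ is not empty. An attracted set $I$ is {\em strict} if
$\kappa(\xi)\le 0$ for some $\xi\in\sigma(I)$. Both properties pass to subsets.

\begin{lem}\label{att}
Let $I$ be attracted.
\begin{itemize}
\item[a)] If $a_n\ge a$ for all $n$, where $a\in\R$, then $d-v(I)\ge \lceil a\rceil$.
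\item[b)] If $a_n>k$ for all $n$, where $k\in\Z$, and $I$ is strict, then $d-v(I)\ge k+1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi\in\sigma(I)$ be so small that $|\chi_i(\xi)|<1$ and $|\psi_j(\xi)|<1$ for all $i,j$.
Choose $\xi_n\to\xi$ as in Lemma~\ref{cpt}.c), and define $w_n\in\R^N$ by
$$
w_{n,i}=\chi_i(\xi_n)\ \ (i\in I),\qquad w_{n,i}=1+\chi_i(\xi_n)\ \ (i\notin I).
$$
Then $\exp(2\pi iw_n)\in A_n$, and there is $\rho>0$ such that $w_{n,i}\ge\rho$ for all $i$ and $n\gg0$.

A monomial of degree at least $2/\rho$ has weight at least $2$. For $n\gg 0$, a monomial of smaller
degree which appears in $f_{n,j}$ belongs to $M_j$. Its weight is then $\psi_j(\xi_n)$ plus its
degree in the variables $x_i\ (i\notin I)$. Therefore, for $n\gg0$,
$$
w_n(f_{n,j})\ge \psi_j(\xi_n)\ \ (j\in J(I)),\qquad
w_n(f_{n,j})\ge 1+\psi_j(\xi_n)\ \ (j\notin J(I)).
$$
Lemma~\ref{test} gives
\begin{equation}\label{key}
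a_n\le (N-\#I)-(c-\#J(I))+\kappa(\xi_n)=d-v(I)+\kappa(\xi_n).
\end{equation}

a) Let $n\to\infty$, and then scale $\xi$ down to zero. We obtain $a\le d-v(I)$, and the right hand
side is an integer.

b) If $\kappa\ne 0$, we may choose $\xi$ with $\kappa(\xi)<0$, since $I$ is strict and $\sigma(I)$ is
open. So in any case we may suppose $\kappa(\xi_n)\le 0$ for $n\gg0$. Then \eqref{key} gives
$k<d-v(I)$.
\end{proof}

Call $\eta\in V_S$ {\em general} if those of the $\chi_i,\psi_j$ which vanish at $\eta$ are trivial on $S$.

\begin{lem}\label{two}
Let $S\subseteq T$ be a subtorus with $\chi_i|_S=0$ for all $i\in I$, and let $\eta\in V_S$ be general.
Set $I_\pm=I\cup\{i\mid \pm\chi_i(\eta)>0\}$. Then
$$
v(I_+)+v(I_-)\ge 2v(I)+d-e(S).
$$
If $I$ is attracted, so are $I_+$ and $I_-$. If $I$ is strict, so is at least one of $I_+,I_-$.
\end{lem}

\begin{proof}
Let $j\in J(I_+)\setminus J(I)$. Some monomial of $M_j$ involves only variables indexed by $I_+$, and at
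least one indexed by $I_+\setminus I$. Hence $\psi_j(\eta)>0$. The same argument applies to $I_-$, and we obtain
$$
v(I_\pm)\ge v(I)+\#\{i\mid \pm\chi_i(\eta)>0\}-\#\{j\mid\pm\psi_j(\eta)>0\}.
$$
The sum of these two inequalities is the first claim, since $N-c=d$.

Let $\xi\in\sigma(I)$. Then $\pm\eta+\epsilon\xi\in\sigma(I_\pm)$ for $0<\epsilon\ll1$. The values of
$\kappa$ on these two vectors add up to $2\epsilon\kappa(\xi)$. If $\kappa(\xi)\le0$, one of them is
non-positive.
\end{proof}

We will use the inequality in the form
\begin{equation}\label{eS}
e(S)\ge 2v(I)-d+(d-v(I_+))+(d-v(I_-)).
\end{equation}
It remains to find attracted sets with $v(I)$ large and $\rk I$ small.

\begin{lem}\label{slice}
Suppose $e(T)\le 0$. Let $r\ge 0$ be an integer.
\begin{itemize}
\item[a)] If $r\le\lceil d/2\rceil$, there is an attracted set $I$ with $\rk I\le r\le v(I)$.
\item[b)] If $r\le d/2$, we may moreover suppose that $I$ is strict or $v(I)\ge r+1$.
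\end{itemize}
\end{lem}

\begin{proof}
{\em Step 1}: Choose a finite subset of $M_j$ in which every set of variables that supports a monomial of
$M_j$ is represented. Let $g_j$ be a general linear combination of these monomials. The closed set
$$
X_\infty=\{g_1=\cdots=g_c=0\}\subset\bA^N
$$
is $T$-invariant and contains the origin. Let $\bA^I\subset \bA^N$ be the coordinate subspace indexed by
$I$, and $O_I$ its open torus. The $g_j$ with $j\notin J(I)$ vanish on $\bA^I$, and the others restrict to
general members of base point free linear systems on $O_I$. By the theorems of Krull and Bertini,
$$
\dim (X_\infty\cap\bA^I)\ge v(I),
$$
and $X_\infty\cap O_I$ is empty or of dimension $v(I)$.

Let $Z\subseteq X_\infty$ be a closed irreducible $T$-invariant subset, and let $I(Z)$ be the set of $i$
such that $x_i$ does not vanish identically on $Z$. A general point of $Z$ lies in $O_{I(Z)}$, and its orbit
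has dimension $\rk I(Z)$. Hence
$$
\rk I(Z)\le \dim Z\le v(I(Z)).
$$
Call $Z$ attracted, or strict, if $I(Z)$ is so. An attracted $Z$ contains the origin. Cutting by
coordinate hyperplanes and taking irreducible components, we find inside it attracted subvarieties of each
smaller dimension. Thus for an attracted set $I'$ and $0\le l\le v(I')$, there exists $Z$ of dimension $l$
with $I(Z)\subseteq I'$. For $l=0$ this holds with no condition on $v(I')$.

{\em Step 2}: The empty set is strict, since $0\in\sigma(\emptyset)$. Apply Lemma~\ref{two} with
$I=\emptyset$ and $S=T$. We obtain attracted sets $I_+,I_-$ with
$$
v(I_+)+v(I_-)\ge d,
$$
and we may suppose $I_+$ is strict. One of $v(I_\pm)$ is at least $\lceil d/2\rceil$, so a) follows from Step 1.

{\em Step 3}: We prove b). If $v(I_+)\ge r$, Step 1 gives a strict $Z$ of dimension $r$, and we take $I=I(Z)$.
Otherwise $v(I_-)\ge d-r+1\ge r+1$, so there is an attracted $W$ of dimension $r+1$. If $\rk I(W)\le r$, we take
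$I=I(W)$. If $W$ is strict, it contains a strict $Z$ of dimension $r$, and we take $I=I(Z)$.

We are left with the case when $W$ is not strict and $\rk I(W)=r+1$. Then $T$ has a dense orbit in $W$, and
$\kappa>0$ on $\sigma(I(W))$. By Farkas's lemma, $\kappa$ is a non-zero combination of the $\chi_i\ (i\in I(W))$
with non-negative rational coefficients. So there is a non-constant monomial $\mu$, not identically zero on $W$,
whose character is a positive multiple of $\kappa$. Let $Z$ be an irreducible component of $W\cap\{\mu=0\}$.
It is attracted, of dimension $r$.

Suppose $Z$ is not strict. The same argument gives a monomial $\mu'$, not identically zero on $Z$, whose character
is a positive multiple of $\kappa$. After replacing $\mu$ and $\mu'$ by powers, they have the same character.
Then $\mu/\mu'$ is a non-zero constant on $W$. This is impossible, since $\mu$ vanishes on $Z$ and $\mu'$ does not.
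Therefore $Z$ is strict, and we take $I=I(Z)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A construction}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Theorem~\ref{low}. In case a), set $\iota=1$. In case b), set $\iota=0$ and $k=\lceil a\rceil$.
Let $c=d-k-\iota$. From the value of $r$, we have in both cases
\begin{equation}\label{room}
2(r-1)+k\le c,\qquad 1\le c\le d-1.
\end{equation}
Note that $m\ge 3$, since $m$ is odd.

Consider the affine space $\bA^N$ of dimension $N=2c+k+\iota=c+d$, with coordinates
$$
x_1,y_1,\ldots,x_c,y_c,\ s_1,\ldots,s_k,\ t,
$$
where $t$ is omitted if $\iota=0$. Let $G\simeq(\Z/m)^r$ be the additive group of polynomials of degree less than $r$
over $\Z/m$. Let $\zeta$ be a primitive $m$-th root of unity, and let $g\in G$ act by
$$
x_j\mapsto\zeta^{g(j)}x_j,\quad y_j\mapsto\zeta^{-g(j)}y_j,\quad s_l\mapsto s_l,\quad t\mapsto \zeta^{g(0)}t.
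$$
Let $U$ be the vector space spanned by $x_j^m,y_j^m,s_l$, and by $t^m$ if $\iota=1$. Its elements are
$G$-invariant, and their only common zero is the origin. For general $h_1,\ldots,h_c\in U$, set
$$
f_j=x_jy_j+h_j,\qquad X_j=\{f_1=\cdots=f_j=0\},\qquad X=X_c.
$$
We view these as germs at the origin. Let $P\in Y=X/G$ be the quotient germ.

\begin{lem}\label{free}
Each $X_j$ is a normal complete intersection of codimension $j$, smooth outside the origin.
The group $G$ acts freely on $X\setminus 0$.
\end{lem}

\begin{proof}
Over each point of $\bA^N\setminus0$, the equations $f_1=\cdots=f_j=0$ impose $j$ independent affine linear
conditions on $(h_1,\ldots,h_j)\in U^j$. So the incidence variety in $(\bA^N\setminus 0)\times U^j$ is smooth, of
codimension $j$. By generic smoothness, $X_j\setminus0$ is smooth of codimension $j$. Thus $X_j$ is a complete
intersection of dimension at least three with at most an isolated singularity, hence normal.

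The same count shows that $X\setminus 0$ meets each coordinate subspace of dimension at most $c$ in a finite set,
which we discard by shrinking $X$.

Let $0\ne g\in G$. Since $m$ is prime to $c!$, the Vandermonde determinant of any $r$ distinct integers among
$0,1,\ldots,c$ is invertible modulo $m$. So $g$ vanishes at no more than $r-1$ of these integers. Its fixed space in
$\bA^N$ is therefore a coordinate subspace of dimension at most $2(r-1)+k$. By \eqref{room}, it meets $X$ only at
the origin.
\end{proof}

\begin{lem}\label{lc}
$Y$ is klt, and $\mld_PY\ge k+\frac{\iota}{m}$.
\end{lem}

\begin{proof}
Denote $h=s_1\cdots s_kt^\iota$ and $F=f_1\cdots f_ch$. Give weight $3$ to the $s_l$, and weight $1$ to the other
coordinates. Since $m\ge3$, the lowest weight part of $f_j$ is $x_jy_j$. So the lowest weight part of $F$ is the
product of all the coordinates, and rescaling by these weights degenerates $(F=0)$ to a normal crossings divisor.
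The log canonical threshold at the origin is lower semicontinuous in families~\cite[Section 8]{Kol97}.
Therefore $(\bA^N,(F=0))$ is log canonical at the origin.

By Lemma~\ref{free}, $X_j$ is a normal Cartier divisor in $X_{j-1}$, where $X_0=\bA^N$. Applying
adjunction~\cite[Proposition 5.46]{KM98} $c$ times, we see that $(X,(h=0))$ is log canonical. Since $X\to Y$ is
\'etale outside $P$, the pair $(Y,\frac1m(h^m=0))$ is log canonical as well. The functions $s_l$ and $t^m$ are
regular on $Y$ and vanish at $P$. So each divisor $E$ with center $P$ satisfies
$$
a_E(Y)\ge\frac1m\ord_E(h^m)\ge k+\frac{\iota}{m}>0.
$$
Finally, $Y\setminus P$ is smooth.
\end{proof}

By Lemmas~\ref{link} and~\ref{free}, $P\in Y$ is an isolated lci quotient of dimension $d$, with
$\piloc(Y,P)\simeq G$. Lemma~\ref{lc} gives $\mld_PY>k$ in case a), and $\mld_PY\ge \lceil a\rceil$ in case b).
In case b), $G$ acts with determinant one and fixes each $f_j$, so it fixes the residue form which generates
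$\omega_X$. Then $K_Y$ is Cartier, so the klt singularity $Y$ is Gorenstein and canonical.
Theorem~\ref{low} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bounded rank}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The lower bounds in Theorem~\ref{up} are given by Theorem~\ref{low}, with $m$ running over large primes.
The upper bounds come from a statement about fixed loci.

\begin{prop}\label{main}
Fix $d$, and one of the following two conditions:
\begin{itemize}
\item[a)] $\mld_P(X/A)>k$. Here we set $r=r^+(d,k)$.
\item[b)] $\mld_P(X/A)\ge a$. Here we set $r=r(d,a)$.
\end{itemize}
Then there is a constant $C$ with the following property. Let $x\in X$ be a klt local complete intersection
singularity of dimension $d$. Let $A$ be a finite abelian group which fixes $x$, acts freely in codimension one,
and satisfies the chosen condition. Then there exists a subgroup $H\subseteq A$ such that $\d X^H>0$ at $x$, and $A/H$
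has a subgroup of index at most $C$ generated by $r$ elements. Here $\d X^H$ is the dimension of the fixed locus of $H$.
\end{prop}

\begin{proof}
Otherwise, there is a sequence $(X_n,A_n)$ whose $n$-th term satisfies the condition and violates the conclusion with
$C=n$. Pass to a subsequence as in Section~\ref{lim}. If $e(T)>0$, Lemma~\ref{fix} shows that $A_n\cap T$ has a
fixed locus of positive dimension for $n\gg0$. Its index in $A_n$ is bounded, a contradiction. So $e(T)\le0$.

We have $r\le\lceil d/2\rceil$ in both cases. Lemma~\ref{slice} gives an attracted set $I$ with
$$
\rk I\le r\le v(I).
$$
If $d$ is even, we choose it so that $I$ is strict or $v(I)\ge r+1$. Let $H_n\subseteq A_n\cap T$ be the common kernel
of the $\chi_i\ (i\in I)$. After passing to a subsequence, the $H_n$ have a limit torus $S\subseteq T$, and
$\chi_i|_S=0$ for $i\in I$.

We claim that $e(S)>0$. Let $I_+,I_-$ be the attracted sets of Lemma~\ref{two}. We estimate the right hand side of
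\eqref{eS} by Lemma~\ref{att}.

Case b). We have $d-v(I_\pm)\ge\lceil a\rceil$. Hence
$$
e(S)\ge 2r-d+2\lceil a\rceil\ge 2\lfloor d/2\rfloor+2-d>0.
$$

Case a). We have $d-v(I_\pm)\ge k$. Hence
$$
e(S)\ge 2r-d+2k\ge 2\lceil d/2\rceil-d\ge 0.
$$
If $d$ is odd, the last inequality is strict. If $d$ is even, the first one is. Indeed, either $v(I)\ge r+1$, or $I$ is
strict. In the latter case one of $I_\pm$ is strict, and for this set $d-v(I_\pm)\ge k+1$. The claim is proved.

By Lemma~\ref{fix}, the fixed locus of $H'_n=H_n\cap S$ has positive dimension for $n\gg0$. The group
$(A_n\cap T)/H_n$ embeds in the image of $T$ under the characters $\chi_i\ (i\in I)$, which is a torus of dimension
$\rk I\le r$. So it is generated by $r$ elements. Their lifts generate a subgroup of $A_n/H'_n$ of index at most
$$
[A_n:A_n\cap T]\cdot[H_n:H'_n].
$$
This is bounded by Lemma~\ref{cpt}.a), a contradiction.
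\end{proof}

\begin{proof}[Proof of Theorem~\ref{up}]
Let $P\in Y=X/\Gamma$ be a klt lci quotient of dimension $d$, which satisfies the condition in a) or b). Let $r$ be
the corresponding rank. Then $X$ is klt, so its tangent space at $x$ has dimension less than $2d$ by Lemma~\ref{test}.
The group $\Gamma$ acts faithfully on this space. By Jordan's theorem, it has an abelian subgroup $A$ whose index is
bounded in terms of $d$. Since $X/A\to Y$ is \'etale in codimension one, $(X,A)$ satisfies the same condition on the
minimal log discrepancy.

Let $H\subseteq A$ be given by Proposition~\ref{main}. By Lemma~\ref{link}, the image of $A$ in $\piloc(Y,P)$ has
bounded index, and is a quotient of $A/H$. Therefore $\piloc(Y,P)$ has an abelian subgroup of bounded index, generated by
$r$ elements. The intersection of its conjugates is normal, of bounded index, and again generated by $r$ elements.
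\end{proof}

\end{document}
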